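\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\fl}{{\mathcal L}}
\newcommand{\fk}{{\mathcal K}}
\newcommand{\fw}{{\mathcal W}}
\newcommand{\fh}{{\mathcal H}}
\newcommand{\alphat}{{\tilde\alpha}}
\newcommand{\eps}{\epsilon}

\title[Free product automorphisms]{Unique ergodicity of free product automorphisms and of automorphisms of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
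A necessary and sufficient condition is found for an arbitrary free product automorphism of a reduced amalgamated free product C$^*$--algebra to be uniquely ergodic relative to its fixed--point subalgebra. The theorem of Abadie and Dykema on free shifts is a case in which the condition is vacuous. For amalgamation over the scalars the condition is spectral; in particular, a free product of uniquely ergodic automorphisms is uniquely ergodic exactly when at most one of them fails to be weakly mixing. The corresponding problem for reduced group C$^*$--algebras is solved for all automorphisms of subgroups of finitely generated linear groups.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of a compact metric space is uniquely ergodic if it preserves just one Borel probability measure or, equivalently~\cite{Ox}, if the ergodic averages of every continuous function tend uniformly to a constant. Cartesian products can destroy this property, as the product of an irrational rotation with itself shows. Our subject is the behavior of its noncommutative version under free products.

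For a linear isometry $T$ of a Banach space, put
\begin{equation}
M_N(T)=\frac1N\sum_{k=0}^{N-1}T^k,
\end{equation}
and call $T$ \emph{mean ergodic} if $M_N(T)z$ converges in norm for every $z$. Abadie and Dykema~\cite{AD} call an automorphism $\alpha$ of a unital C$^*$--algebra $A$ \emph{uniquely ergodic relative to its fixed--point subalgebra} $A^\alpha$ when each state of $A^\alpha$ extends in exactly one way to an invariant state of $A$. By~\cite[Theorem 3.2]{AD}, this is equivalent to mean ergodicity of $\alpha$, and we use the equivalence throughout. Unique ergodicity, without qualification, is the case $A^\alpha=\CC1$.

The main theorem of~\cite{AD} concerns a reduced amalgamated free product
\begin{equation}\label{eq:A}
(A,\phi)={(*_B)}_{i\in I}(A_i,\phi_i)
\end{equation}
of identical factors indexed by $I=\ZZ$. It states that the free shift is uniquely ergodic relative to its fixed--point subalgebra, which is $B$. Fidaleo and Mukhamedov~\cite{FM1} proved that the free shift is even \emph{$\phi$--weakly mixing}, meaning that
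\begin{equation}\label{eq:swm}
\frac1N\sum_{k=0}^{N-1}|\omega(\alpha^k(a))|\to0,\qquad(a\in\ker\phi,\ \omega\in A^*),
\end{equation}
and Fidaleo~\cite{F1} proved that $\alpha^k(a)\to\phi(a)$ weakly for all $a$. There are related results for free Bogoliubov automorphisms~\cite{FM2} and for permutations of the generators of $\FF_\infty$~\cite[Proposition 3.3]{DM}.

We consider all \emph{free product automorphisms} of~\eqref{eq:A}, namely, those $\alpha$ satisfying
\begin{equation}\label{eq:fpa}
\alpha\circ\phi=\phi\circ\alpha,\qquad\alpha(A_i)=A_{\sigma(i)}\quad(i\in I)
\end{equation}
for some permutation $\sigma$ of $I$. An index $i$ is \emph{periodic} if its orbit is finite, say of size $p(i)$. The restriction $\alpha_i$ of $\alpha^{p(i)}$ to $A_i$ is then called the \emph{return automorphism}. One might expect $\alpha$ to be mean ergodic whenever $\alpha|_B$ and all the $\alpha_i$ are, but this is false.

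Our main result, Theorem~\ref{thm:main}, gives the exact condition. For each periodic $i$, the return automorphism has a natural amplification $T_i$ by the Hilbert $B$--module of words in the periodic factors that do not end in $A_i$. Then \emph{$\alpha$ is uniquely ergodic relative to its fixed--point subalgebra if and only if $\alpha|_B$ and all the $T_i$ are mean ergodic.} There are parallel criteria for the averages, and for the weak limits of the powers, to vanish on $\ker\phi$. The theorems on free shifts in~\cite{AD,FM1,F1} follow by taking $\sigma$ with no periodic index and $\alpha$ trivial on $B$.

We make the condition explicit in two situations. First, let $B$ be arbitrary, let $\alpha$ be trivial on $B$ and let $\sigma$ have no fixed point. Then the conclusion of the Abadie--Dykema theorem holds if and only if $M_N(\zeta\alpha_i)a\to0$ for all periodic $i$, all $a\in\ker\phi_i$ and all $\zeta$ in the unit circle $\TT$ (Theorem~\ref{thm:wm}). Second, let $B=\CC$ and let $\sigma$ be arbitrary. Then the condition is that $\zeta\alpha_i$ be mean ergodic for all $\zeta$ in a specified set of ratios of eigenvalues (Theorem~\ref{thm:scalar}). When the $\alpha_i$ are uniquely ergodic, this yields a dichotomy (Corollary~\ref{cor:ue}). If at most one of them fails to be weakly mixing, then $\alpha$ is uniquely ergodic. Otherwise it is not, and it is uniquely ergodic relative to its fixed--point subalgebra precisely when all eigenvectors of all the $\alpha_i$ are continuous.

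Abadie and Dykema also gave a sufficient condition for length--preserving automorphisms of groups with property~(RD)~\cite[Proposition 3.5]{AD}. For a subgroup $G$ of a finitely generated linear group, Theorem~\ref{thm:linear} gives a necessary and sufficient condition that applies to every automorphism $\beta$. The only obstruction is an infinite orbit of a power of $\beta$ lying in a coset of a solvable subgroup. For instance, every automorphism of $\FF_\infty$ without nontrivial periodic elements induces a uniquely ergodic automorphism of $C^*_r(\FF_\infty)$. The proof shows that a bounded functional on $C^*_r(G)$ can be large only on finitely many cosets of solvable subgroups. For free groups, Breuillard and Jacob\'e de Naurois~\cite{BJ} recently established a stronger, uniform statement, which they call the one percent property and which they expect to hold for linear groups. Our argument gives no uniformity and does not settle their question.

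Two norm estimates underlie the results on free products. One comes from the averaging argument of Powers~\cite{Po} and Avitzour~\cite{Av}; it replaces the constant $2n+1$ in~\cite[Proposition 5.1]{AD} by $2$. The other is a variant of the Khintchine inequality of Ricard and Xu~\cite{RX}, and the idea of cutting a word at each of its letters is taken from their work. We include a short proof, since we need a form that is visibly equivariant. The lower bound in this estimate is what makes our conditions necessary.

The paper is arranged as follows: section~\ref{sec:ex} exhibits the two obstructions in simple examples; section~\ref{sec:tw} concerns averages twisted by a scalar; section~\ref{sec:lin} treats linear groups and is independent of the rest; section~\ref{sec:constr} fixes notation for free products; section~\ref{sec:norm} proves the norm estimates; section~\ref{sec:main} proves the main theorem and its consequences.

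\section{Two automorphisms whose ergodic averages diverge}
\label{sec:ex}

Let $A_1=C([0,1])\otimes\operatorname{Mat}_2(\CC)$, with the tracial state coming from Lebesgue measure. Let $\alpha_1$ be conjugation by $\operatorname{diag}(1,z)$, where $z(t)=e^{i\pi(1+t)/2}$. This automorphism multiplies the matrix entries by $1$, $z$ or $\bar z$, and it is mean ergodic because $z$ stays away from $1$. Let $A_2=\CC^2$ with the uniform state, let $\alpha_2$ be the flip and let $s=(1,-1)$. For the free product $\alpha=\alpha_1*\alpha_2$ we have
\begin{equation}
M_N(\alpha)(e_{21}s)=\bigg(\frac1N\sum_{k=0}^{N-1}(-z)^k\bigg)e_{21}s.
\end{equation}
The function in parentheses is $1$ at $t=1$ and tends to $0$ elsewhere. As $s$ is unitary, these averages do not converge in norm. Thus, an eigenvalue of one factor can spoil the averages of another.

Next, let $\beta$ be the automorphism of the free group on $g,h$ given by $\beta(g)=g$ and $\beta(h)=hg$. The averages of $\lambda_h\in C^*_r(\FF_2)$ under the induced automorphism are
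\begin{equation}
\lambda_h\cdot\frac1N\sum_{k=0}^{N-1}\lambda_g^k.
\end{equation}
They have operator norm $1$ and $\ell^2$--norm $N^{-1/2}$, so they do not converge. Here the cause is an infinite orbit inside a coset of a cyclic subgroup.

\section{Twisted ergodic averages}
\label{sec:tw}

In this section $\gamma$ is an automorphism of a unital C$^*$--algebra $D$ and $\phi:D\to B$ is a conditional expectation onto a unital C$^*$--subalgebra, with $\gamma|_B=\operatorname{id}$ and $\phi\circ\gamma=\phi$. We write $\hat a$ for the image of $a$ in the Hilbert $B$--module $L^2(D,\phi)$, $U$ for the unitary $\hat a\mapsto\widehat{\gamma(a)}$, and $\theta_{x,y}$ for the operator $\xi\mapsto x\langle y,\xi\rangle$. Put
\begin{equation}\label{eq:delta}
\delta_N(a)=\frac1N\Big\|\big(\phi(\gamma^k(a)^*\gamma^l(a))\big)_{0\le k,l<N}\Big\|
=\bigg\|\frac1N\sum_{k=0}^{N-1}\theta_{U^k\hat a,U^k\hat a}\bigg\|.
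\end{equation}

We will use the standard fact that, for an isometry $T$, one has $M_N(T)z\to0$ if and only if $z$ is in the closed range of $1-T$. Since $z-M_N(T)z$ lies in that range, weak convergence of $M_N(T)z$ to zero already suffices.

The next two lemmas are of Wiener--Wintner type; compare Robinson~\cite{Ro} and, for C$^*$--algebras with $B=\CC$, Fidaleo~\cite{F2}.

\begin{lemma}\label{lem:vdc}
Suppose $M_N(\gamma)a\to\phi(a)$ for all $a\in D$. Then for $a\in D$, $\zeta\in\TT$ and $H\ge1$,
\begin{equation}
\limsup_{N\to\infty}\|M_N(\zeta\gamma)a\|\le\|M_H(\zeta U)\hat a\|.
\end{equation}
\end{lemma}
\begin{proof}
Let $c=M_H(\zeta\gamma)a$. Then $\|M_N(\zeta\gamma)(a-c)\|\le2H\|a\|/N$. By convexity of $x\mapsto x^*x$,
\[
(M_N(\zeta\gamma)c)^*(M_N(\zeta\gamma)c)\le M_N(\gamma)(c^*c).
\]
The right side tends to $\phi(c^*c)$, whose norm is $\|\hat c\|^2$.
\end{proof}

When $B=\CC$, we say that $\gamma$ is \emph{weakly mixing} if $U$ has no eigenvector orthogonal to $\hat1$. An eigenvector of $U$ is \emph{continuous} if it equals $\hat c$ for an eigenvector $c\in D$ of $\gamma$.

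\begin{lemma}\label{lem:WW}
Suppose $B=\CC$ and $\gamma$ is uniquely ergodic, and let $\zeta\in\TT$.
\begin{itemize}
\item[(i)] $M_N(\zeta\gamma)a\to0$ if and only if $\hat a\perp\ker(1-\zeta U)$.
\item[(ii)] $\zeta\gamma$ is mean ergodic if and only if all nonzero vectors of $\ker(1-\zeta U)$ are continuous.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P$ be the projection onto $\ker(1-\zeta U)$. By von Neumann's ergodic theorem, $M_N(\zeta U)\hat a\to P\hat a$, and (i) follows from Lemma~\ref{lem:vdc}.

Let $F=\ker(1-\zeta\gamma)$. If $P\hat a=\hat c$ with $c\in F$, then (i), applied to $a-c$, gives $M_N(\zeta\gamma)a\to c$. Conversely, if $\zeta\gamma$ is mean ergodic, then every $P\hat a$ lies in $\hat F$. For $c\in F$, the element $c^*c$ is fixed by $\gamma$ and hence scalar, so $\|c\|=\|\hat c\|$. Therefore $\hat F$ is closed and equals the range of $P$.
\end{proof}

We return to general $B$.

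\begin{prop}\label{prop:W}
The following are equivalent:
\begin{itemize}
\item[(i)] $M_N(\zeta\gamma)a\to0$ for all $\zeta\in\TT$ and $a\in\ker\phi$.
\item[(ii)] $M_N(\gamma)a\to0$ and $\delta_N(a)\to0$ for all $a\in\ker\phi$.
\end{itemize}
\end{prop}

\begin{defi}
We say $\gamma$ has \emph{property}~(W) if these conditions hold.
\end{defi}

For $B=\CC$, Lemma~\ref{lem:WW} shows that (W) means uniquely ergodic and weakly mixing. In general, (W) follows from $\phi$--weak mixing, since~\eqref{eq:swm} makes the averages in (i) tend weakly to zero.

\begin{proof}[Proof of Proposition~\ref{prop:W}]
(ii)$\implies$(i): Use Lemma~\ref{lem:vdc} and $\|M_H(\zeta U)\hat a\|^2\le\delta_H(a)$.

\medskip\noindent
(i)$\implies$(ii): Fix $a\in\ker\phi$ and $\eps>0$. Each point of $\TT$ has a neighborhood on which $\|M_{H_0}(\zeta\gamma)a\|<\eps/2$ for some $H_0$. Cutting the sum into blocks of length $H_0$ gives $\|M_H(\zeta\gamma)a\|\le\eps/2+H_0\|a\|/H$ on that neighborhood, for all $H$. By compactness, we can fix $H$ with $\|M_H(\zeta\gamma)a\|<\eps$ for all $\zeta\in\TT$.

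Represent $B$ faithfully on a Hilbert space $\fh$. Let $V=U\otimes1$ act on $L^2(D,\phi)\otimes_B\fh$ and let $Sh=\hat a\otimes h$ for $h\in\fh$. Put $R_\zeta=\sum_{k<N}\zeta^kV^k$. We have $\|M_H(\zeta V)S\|<\eps$ and $\|R_\zeta(1-M_H(\zeta V))\|\le2H$. Thus, for a unit vector $\eta$,
\[
\|S^*R_\zeta^*\eta\|\le\eps\|R_\zeta^*\eta\|+2H\|a\|.
\]
Taking norms in $L^2(\TT)$ and using Parseval's identity gives
\[
\bigg(\sum_{k<N}\|S^*V^{-k}\eta\|^2\bigg)^{1/2}\le\eps\sqrt N+2H\|a\|.
\]
The supremum of the left side over $\eta$ is $(N\delta_N(a))^{1/2}$. Hence $\limsup_N\delta_N(a)\le\eps^2$.
\end{proof}

\section{Automorphisms of linear groups}
\label{sec:lin}

In this section $G$ is a subgroup of $GL_d(R)$, where $R$ is an integral domain that is finitely generated as a ring. Every subgroup of a finitely generated linear group, in any characteristic, has this form.

\begin{thm}\label{thm:linear}
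Let $\beta$ be any automorphism of $G$ and let $\alpha$ be the induced automorphism of $C^*_r(G)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\alpha$ is uniquely ergodic relative to its fixed--point subalgebra.
\item[(ii)] For every $g\in G$ with infinite $\beta$--orbit and every $p\ge1$, the subgroup generated by $\{g^{-1}\beta^{pk}(g)\mid k\in\ZZ\}$ is not solvable.
\end{itemize}
When they hold, the fixed--point subalgebra is the closed span of the sums $\sum_{g\in O}\lambda_g$, where $O$ runs over the finite orbits.
\end{thm}

Call a subset of $G$ \emph{flat} if it lies in a left coset of a solvable subgroup of derived length at most $d$. The theorem rests on the following fact.

\begin{prop}\label{prop:flat}
If $\omega$ is a bounded functional on $C^*_r(G)$ and $\eps>0$, then $S=\{g\in G\mid|\omega(\lambda_g)|\ge\eps\}$ is a finite union of flat sets.
\end{prop}

We need a lemma of Breuillard and Gelander~\cite[Lemma 2.1]{BG}: given an infinite subset of a finitely generated integral domain, there is an embedding of the domain in a local field under which the subset is unbounded. The proof also uses Furstenberg's argument~\cite{Fu} about degenerating projective transformations, and the device of extending a functional to a crossed product by a boundary, as in~\cite{BC}.

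\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Let $K$ be an algebraic closure of the fraction field of $R$; it is countable. The Zariski closure of $S$ in $GL_d(K)$ has finitely many irreducible components $Z$, and $S\cap Z$ is dense in $Z$. We show that $S\cap Z$ is flat. Replacing $\omega$ by $\omega(\lambda_g\,\cdot\,)$ for some $g\in S\cap Z$, we may assume $1\in S\cap Z$.

Let $G_0$ be the group generated by $S\cap Z$. If $G_0$ is triangularizable over $K$, we are done. Suppose it is not. After a change of basis, a diagonal block then gives an irreducible representation $\rho:G_0\to GL_r(K)$ with $r\ge2$. The entries of $\rho(g)$ are linear functions of those of $g$, and they lie in a finitely generated subring $R'$ of $K$.

The irreducible variety $Z$ has only countably many proper closed subsets. So we can choose $g_n\in S\cap Z$ such that every subsequence of $(g_n)$ is dense in $Z$. We claim:
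\begin{equation}\label{eq:Burn}
\begin{gathered}
\text{for every infinite $\Lambda\subseteq\NN$, the matrices $\rho(g_m^{-1}g_n)$, $m,n\in\Lambda$,}\\
\text{generate the full matrix algebra.}
\end{gathered}
\end{equation}
Indeed, let $\mathcal A$ be the algebra they generate, and fix $m\in\Lambda$. The linear condition $\rho(g)\in\rho(g_m)\mathcal A$ holds on a dense subset of $Z$, hence on $S\cap Z$. Taking $g=1$ shows that $\rho(g_m)^{-1}\in\mathcal A$. A unital algebra of matrices is closed under inverses, so $\rho(G_0)\subseteq\mathcal A$, and Burnside's theorem gives~\eqref{eq:Burn}.

The entries of the matrices $\rho(g_n)\otimes\rho(g_n)^{-1}$ form an infinite subset of $R'$. Otherwise infinitely many $\rho(g_n)$ would be proportional, contrary to~\eqref{eq:Burn}. Embed $R'$ in a local field $F$ so that this set is unbounded. After passing to a subsequence, we have $\|\rho(g_n)\|\,\|\rho(g_n)^{-1}\|\to\infty$, and suitable scalar multiples of $\rho(g_n)$ converge to a nonzero matrix $h$. This matrix must be singular. Statement~\eqref{eq:Burn} remains true over $F$, since it amounts to the nonvanishing of a determinant in $R'$. Consequently, if $V,V'\subseteq F^r$ are subspaces and $0\ne V\ne F^r$, then $\rho(g_n)V=V'$ for only finitely many $n$.

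The group $G_0$ acts on the compact projective space $X=\mathbb P(F^r)$. Extend the restriction of $\omega$ to $C^*_r(G_0)$ to a bounded functional on $C(X)\rtimes_rG_0$. The extension is a matrix coefficient of a unital representation $\pi$. We will show that $\pi(\lambda_{g_n})\to0$ in the weak operator topology, contradicting $g_n\in S$.

Let $\mu$ be the spectral measure of $\pi|_{C(X)}$. For a nonzero subspace $V\subseteq F^r$, put
\[
p_V=\mu(\mathbb P(V))-\bigvee_{0\ne V'\subsetneq V}\mu(\mathbb P(V')).
\]
These projections commute, and they are mutually orthogonal because $p_Vp_{V'}\le\mu(\mathbb P(V\cap V'))$. Induction on dimension gives $\mu(\mathbb P(V))=\sum_{V'\subseteq V}p_{V'}$, so their sum is $1$. Moreover, $\pi(\lambda_g)p_V=p_{\rho(g)V}\pi(\lambda_g)$. It suffices, then, to prove $\langle\eta,\pi(\lambda_{g_n})\xi\rangle\to0$ when $\xi=p_V\xi$ and $\eta=p_{V'}\eta$. This inner product vanishes for large $n$ unless $V=V'=F^r$.

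In the remaining case, $\mu(\mathbb P(\ker h))\xi=0$ and $\mu(\mathbb P(\operatorname{im}h))\eta=0$. Given $\delta>0$, choose open sets $\Omega\supseteq\mathbb P(\ker h)$ and $\Omega'\supseteq\mathbb P(\operatorname{im}h)$ with $\|\mu(\Omega)\xi\|<\delta$ and $\|\mu(\Omega')\eta\|<\delta$. On the compact set $X\setminus\Omega$, the maps $\rho(g_n)$ converge uniformly to the map induced by $h$. Thus $\rho(g_n)(X\setminus\Omega)\subseteq\Omega'$ for large $n$, and then
\[
|\langle\eta,\pi(\lambda_{g_n})\xi\rangle|\le\delta(\|\xi\|+\|\eta\|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(i)$\implies$(ii): Suppose $g$ has infinite orbit and all $\beta^{pk}(g)$ lie in $gL$, with $L$ solvable. The trivial character of $L$ extends to $C^*_r(L)$. Composing with the conditional expectation onto $C^*_r(L)$ and translating, we see that the indicator function of $gL$ defines a functional of norm one on $C^*_r(G)$. Hence $\|M_N(\alpha)\lambda_g\|\ge1/p$. Since $\|M_N(\alpha)\lambda_g\|_2=N^{-1/2}$, the averages diverge.

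\medskip\noindent
(ii)$\implies$(i): If $g$ has finite orbit, then $M_N(\alpha)\lambda_g$ tends to the mean over that orbit. We show that it tends to zero if the orbit $O$ is infinite; this also identifies the fixed--point subalgebra. If it does not, the Hahn--Banach theorem provides an $\alpha$--invariant functional $\omega$ with $\omega(\lambda_g)\ne0$. By Proposition~\ref{prop:flat} and Zorn's lemma, $O$ is covered by finitely many cosets of subgroups that are maximal among the subgroups of $G$ of derived length at most $d$. Such maximal subgroups are permuted by $\beta$. They are Zariski closed in $G$, since taking the closure preserves derived length.

Declare $C\subseteq G$ to be closed if $\beta^k(C)$ is Zariski closed in $G$ for every $k\in\ZZ$. This defines a Noetherian topology, for which $\beta$ is a homeomorphism and the cosets above are closed. The subspace $O$ has finitely many irreducible components. Each lies in one of the cosets, and $\beta$ permutes the components. Some $\beta^p$ therefore preserves a component containing $g$, contrary to (ii).
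\end{proof}

For free groups, the second example of section~\ref{sec:ex} is essentially the only one.

\begin{cor}
Let $\beta$ be an automorphism of a countable free group $G$. The induced automorphism of $C^*_r(G)$ fails to be uniquely ergodic relative to its fixed--point subalgebra if and only if
\[
\beta^p(c)=c\quad\text{and}\quad\beta^p(g)=gc
\]
for some $p\ge1$ and $g,c\in G$ with $c\ne1$. It is uniquely ergodic if and only if $\beta$ has no periodic element other than $1$.
\end{cor}
\begin{proof}
The group $G$ embeds in $SL_2(\ZZ)$. The displayed equations give $\beta^{pk}(g)=gc^k$, violating (ii). Conversely, if (ii) fails for $g$ and $p$, the subgroup $L$ appearing there is infinite cyclic. It is generated by all the elements $\beta^{pk}(g)^{-1}\beta^{pl}(g)$, so $\beta^p(L)=L$. Thus $\beta^{2p}$ fixes $c=g^{-1}\beta^{2p}(g)\ne1$. The last assertion follows from the first and the description of the fixed--point subalgebra.
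\end{proof}

\section{Reduced amalgamated free products and their automorphisms}
\label{sec:constr}

We use Voiculescu's construction~\cite{Vo}, with notation close to that of~\cite{AD}. Each $A_i$ contains $B$ as a unital C$^*$--subalgebra, $\phi_i:A_i\to B$ is a conditional expectation with kernel $A_i^\circ$, and $A_i$ is assumed to act faithfully on $E_i=L^2(A_i,\phi_i)=B\oplus E_i^\circ$. The algebra $A$ is generated by the $A_i$ acting on
\begin{equation}
E=B\oplus\bigoplus_{\substack{m\ge1\\ i_1\ne i_2,\,\ldots,\,i_{m-1}\ne i_m}}E_{i_1}^\circ\otimes_B\cdots\otimes_BE_{i_m}^\circ.
\end{equation}
We call $(i_1,\ldots,i_m)$ the \emph{type} of the corresponding summand. For $a\in A$ we write $\hat a=a1_B$, so that $\phi(a)=\langle1_B,\hat a\rangle$.

A \emph{reduced word} of length $n$ and type $(i_1,\ldots,i_n)$ is a product $w=a_1\cdots a_n$ with $a_s\in A_{i_s}^\circ$ and $i_s\ne i_{s+1}$. The empty word is $1$. The nonempty reduced words span a dense subspace of $\ker\phi$. A product of two letters with the same index is the sum of an element of $B$ and a letter. Applying this repeatedly gives the following \emph{cancellation rule}: if $u$ and $v$ are nonempty reduced words of equal length, then $u^*v-\phi(u^*v)$ is a sum of reduced words, each beginning with the last index of $u$ and ending with the last index of $v$.

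\begin{notation}
Let $Q_i$ be the projection onto the summands whose type begins with $i$. The $Q_i$ are mutually orthogonal and commute with $B$. For $w$ as above with $n\ge1$, put $\psi(w)=w(1-Q_{i_n})$, and put $\psi(1)=1$. For $\xi\in(1-Q_{i_n})E$ we have $w\xi=\hat w\otimes\xi$. Hence
\begin{equation}\label{eq:psi}
\psi(w)=Q_{i_1}\psi(w)=\psi(a_1)\cdots\psi(a_n).
\end{equation}
If $u$ and $v$ have the same type, ending in $j$, then
\begin{equation}\label{eq:psipsi}
\psi(u)^*\psi(v)=\phi(u^*v)(1-Q_j).
\end{equation}
If they have equal length and different types, then $\psi(u)^*\psi(v)=0=\phi(u^*v)$.
\end{notation}

\begin{notation}
Let $e_i$ be the projection of $E$ onto $E_i=B\oplus E_i^\circ$. It commutes with $A_i$, and $a\mapsto ae_i$ is faithful on $A_i$. If a reduced word $w$ involves an index other than $i$, then $\phi(A_iwA_i)=\{0\}$, so
\begin{equation}\label{eq:ewe}
e_iwe_i=0.
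\end{equation}
Let $\fw_i$ be the set of reduced words that do not end with the index $i$, including the empty word. For $u\in\fw_i$ and $\xi\in E_i$ we have $u\xi=\hat u\otimes\xi$. Therefore
\begin{equation}\label{eq:euve}
e_iu^*ve_i=\phi(u^*v)e_i,\qquad(u,v\in\fw_i).
\end{equation}
Let $\Pi_{i,r}$ be the projection onto the closed span of the spaces $uE_i$, for $u\in\fw_i$ of length $r$. Thus $\Pi_{i,0}=e_i$, and for $r\ge1$ the range of $\Pi_{i,r}$ is the sum of the summands of types $(j_1,\ldots,j_r)$ and $(j_1,\ldots,j_r,i)$ with $j_r\ne i$.
\end{notation}

If $\alpha$ is a free product automorphism as in~\eqref{eq:fpa}, then $U\hat a=\widehat{\alpha(a)}$ defines a surjective isometry of $E$ with $\langle Ux,Uy\rangle=\alpha(\langle x,y\rangle)$. It acts on tensors factor by factor. Conjugation by $U$ is an automorphism $\alphat$ of $\fl(E)$ that extends $\alpha$ and sends $Q_i$, $e_i$ and $\Pi_{i,r}$ to $Q_{\sigma(i)}$, $e_{\sigma(i)}$ and $\Pi_{\sigma(i),r}$.

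\section{Norm estimates for sums of reduced words}
\label{sec:norm}

We prove two estimates. The first will handle the infinite orbits of $\sigma$, and the second the finite ones.

\begin{prop}\label{prop:powers}
Let $I'\subseteq I$ and let $w_1,\ldots,w_m$ be reduced words, each involving an index from $I'$. Let $j_k$ and $j_k'$ be the first and the last index from $I'$ occurring in $w_k$. If $j_1,\ldots,j_m$ are distinct and $j_1',\ldots,j_m'$ are distinct, then
\begin{equation}
\bigg\|\sum_kw_k\bigg\|\le2\bigg(\sum_k\|w_k\|^2\bigg)^{1/2}.
\end{equation}
\end{prop}

\begin{prop}\label{prop:cut}
Let $J\subseteq I$ be finite and let $f$ be a finite sum of reduced words of length $n\ge1$ with indices in $J$. For $i\in J$ and $1\le s\le n$, put $\Theta_{i,s}(f)=\Pi_{i,s-1}f\,\Pi_{i,n-s}$. Then
\begin{equation}
\max_{i,s}\|\Theta_{i,s}(f)\|\le\|f\|\le\sum_{i\in J}\sum_{s=1}^n\|\Theta_{i,s}(f)\|.
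\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:powers}]
For $j\in I'$, let $R_j$ be the projection onto the summands in whose type the first index from $I'$ is $j$. These projections are mutually orthogonal, and $R_j\ge Q_j$. If $i\notin I'$, then $A_i$ changes a type only by adding or deleting an initial $i$, so $A_i$ commutes with $R_j$.

Write $w_k=uw'v$, where $u$ and $v$ involve no index from $I'$ and $w'$ begins with $j_k$ and ends with $j_k'$. By~\eqref{eq:psi}, we have $(1-Q_{j_k})w'(1-Q_{j_k'})=0$. Hence $(1-R_{j_k})w_k(1-R_{j_k'})=0$, and
\[
\sum_kw_k=\sum_kR_{j_k}w_k+\sum_k(1-R_{j_k})w_kR_{j_k'}.
\]
The terms of the first sum on the right have orthogonal ranges, as do the adjoints of the terms of the second. Each sum thus has norm at most $(\sum_k\|w_k\|^2)^{1/2}$.
\end{proof}

For the second estimate we need to know how a single word decomposes.

\begin{lemma}\label{lem:word}
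Let $w=a_1\cdots a_n$ be a reduced word of type $(i_1,\ldots,i_n)$, and put $u_s=a_1\cdots a_{s-1}$ and $v_s=(a_{s+1}\cdots a_n)^*$.
\begin{itemize}
\item[(i)] $\Theta_{i,s}(w)$ equals $u_sa_se_iv_s^*$ if $i=i_s$, and is zero otherwise.
\item[(ii)] With $q_1=1$ and $q_s=Q_{i_s}$ for $s\ge2$, we have
\begin{equation}\label{eq:tele}
w=\sum_{s=1}^n\psi(u_s)\,q_sa_s\,\psi(v_s)^*.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Let $u,v\in\fw_i$ have lengths $s-1$ and $n-s$. Apply the cancellation rule to $u^*u_s$ and $v_s^*v$. It shows that $u^*wv$ is the sum of $\phi(u^*u_s)a_s\phi(v_s^*v)$ and reduced words of length at least two. By~\eqref{eq:ewe}, the operator $e_iu^*wve_i$ vanishes if $i\ne i_s$. If $i=i_s$, then by~\eqref{eq:ewe} and~\eqref{eq:euve},
\[
e_iu^*wve_i=\phi(u^*u_s)a_s\phi(v_s^*v)e_i=e_iu^*(u_sa_se_iv_s^*)ve_i.
\]
Since $\Pi_{i,s-1}u_se_i=u_se_i$ and $\Pi_{i,n-s}v_se_i=v_se_i$ in this case, (i) follows.

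For (ii), put $t_s=u_sa_s\psi(v_s)^*$. Then $t_n=w$, and $t_1$ is the first term of~\eqref{eq:tele}. For $s\ge2$, equation~\eqref{eq:psi} gives $\psi(v_{s-1})^*=(1-Q_{i_s})a_s\psi(v_s)^*$. Therefore
\[
t_s-t_{s-1}=u_sQ_{i_s}a_s\psi(v_s)^*=\psi(u_s)Q_{i_s}a_s\psi(v_s)^*,
\]
and summing over $s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
The first inequality is immediate. For the second, fix $i$ and $s$. List the words of $f$ whose $s$th index is $i$ as $u_ka_kv_k^*$, where now $k$ labels the words, $a_k\in A_i^\circ$, and $u_k,v_k\in\fw_i$ have lengths $s-1$ and $n-s$. Consider the matrices
\[
C=(\phi(u_k^*u_l))_{k,l},\qquad C'=(\phi(v_k^*v_l))_{k,l},\qquad\Delta=\operatorname{diag}(a_k).
\]
For rows of operators $R$ and $S$ one has $\|R\Delta S^*\|=\|(R^*R)^{1/2}\Delta(S^*S)^{1/2}\|$. Take the rows $(u_ke_i)_k$ and $(v_ke_i)_k$. Lemma~\ref{lem:word}(i), equation~\eqref{eq:euve} and the faithfulness of $a\mapsto ae_i$ give
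\begin{equation}
\|\Theta_{i,s}(f)\|=\|C^{1/2}\Delta C'^{1/2}\|.
\end{equation}

Now take $R=(\psi(u_k))_k$ and $S=(\psi(v_k))_k$. Grouping the words by type and using~\eqref{eq:psipsi}, we get $R^*R\le C$ and $S^*S\le C'$. Let $q=1$ if $s=1$ and $q=Q_i$ otherwise. As $q$ commutes with $B$,
\[
\bigg\|\sum_k\psi(u_k)\,qa_k\,\psi(v_k)^*\bigg\|=\|Rq\Delta S^*\|\le\|C^{1/2}q\Delta C'^{1/2}\|\le\|\Theta_{i,s}(f)\|.
\]
By Lemma~\ref{lem:word}(ii), $f$ is the sum over $i$ and $s$ of the operators on the left.
\end{proof}

\section{Free product automorphisms}
\label{sec:main}

Let $\alpha$ be a free product automorphism of~\eqref{eq:A}. For a periodic index $i$, let $\fw_i^{\rm per}$ consist of the words in $\fw_i$ all of whose indices are periodic. Let $X_i\subseteq E$ be the direct sum of $B$ and the summands having the types of these words. Define
\begin{equation}
\fk_i=\overline{\operatorname{span}}\,\{uae_iv^*\mid a\in A_i^\circ,\ u,v\in\fw_i^{\rm per}\},
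\end{equation}
and let $T_i$ be the restriction of $\alphat^{p(i)}$ to $\fk_i$.

These objects can be described without the free product algebra. By~\eqref{eq:euve}, the map $\hat u\otimes\xi\mapsto u\xi$ identifies $X_i\otimes_BE_i$ with a sum of summands of $E$, on which $\fk_i$ is supported. Under this identification, $\fk_i$ is the closed span of the operators
\[
[x,a,y]:x'\otimes\xi\mapsto x\otimes a\langle y,x'\rangle\xi,\qquad(x,y\in X_i,\ a\in A_i^\circ),
\]
and
\begin{equation}\label{eq:Ti}
T_i[x,a,y]=[U^{p(i)}x,\ \alpha_i(a),\ U^{p(i)}y].
\end{equation}

\begin{thm}\label{thm:main}
Let $\alpha$ be any free product automorphism of a reduced amalgamated free product $(A,\phi)={(*_B)}_{i\in I}(A_i,\phi_i)$.
\begin{itemize}
\item[(i)] $\alpha$ is uniquely ergodic relative to its fixed--point subalgebra if and only if $\alpha|_B$ has this property and $T_i$ is mean ergodic for every periodic $i$.
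\item[(ii)] $M_N(\alpha)a\to0$ for all $a\in\ker\phi$ if and only if $M_N(T_i)z\to0$ for all periodic $i$ and all $z\in\fk_i$.
\item[(iii)] $\alpha^k(a)\to0$ weakly for all $a\in\ker\phi$ if and only if $T_i^kz\to0$ weakly for all periodic $i$ and all $z\in\fk_i$.
\end{itemize}
\end{thm}

\begin{proof}
We treat the three parts together. Call a vector $z$ \emph{good} for an isometry $T$ if, respectively, $M_N(T)z$ converges, $M_N(T)z\to0$, or $T^kz\to0$ weakly. The good vectors form a closed subspace. Since $A=B\oplus\ker\phi$ and both summands are invariant, we must show that all nonempty reduced words are good for $\alpha$ if and only if, for each periodic $i$, all elements of $\fk_i$ are good for $T_i$.

Suppose first that the reduced word $w$ involves an index that is not periodic. Apply Proposition~\ref{prop:powers}, with $I'$ the set of all such indices. For scalars $c_k$ we obtain
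\begin{equation}\label{eq:l2}
\bigg\|\sum_{k<N}c_k\alpha^k(w)\bigg\|\le2\|w\|\bigg(\sum_{k<N}|c_k|^2\bigg)^{1/2}.
\end{equation}
Thus $\|M_N(\alpha)w\|\le2\|w\|/\sqrt N$, and $(\omega(\alpha^k(w)))_{k\ge0}$ is square summable for every $\omega\in A^*$. So $w$ is good in all three senses.

Now let $w=a_1\cdots a_n$ involve only periodic indices, and let $J$ be the union of their orbits, a finite set. Let $F$ be the closed span of the reduced words of length $n$ with indices in $J$. By Proposition~\ref{prop:cut} and Lemma~\ref{lem:word}(i), the map
\[
\Theta=(\Theta_{i,s})_{i,s}:F\to\bigoplus_{s=1}^n\bigoplus_{i\in J}\fk_i
\]
is a Banach space isomorphism onto a closed subspace of the $\ell^1$--direct sum. We have $\Theta_{\sigma(i),s}\circ\alpha=\alphat\circ\Theta_{i,s}$. So $\Theta$ intertwines $\alpha$ with the isometry $T$ that applies $\alphat$ and moves the coordinate $(i,s)$ to $(\sigma(i),s)$.

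For each $s$, the only coordinate of $\Theta(w)$ that can be nonzero is $z_s=u_sa_se_{i_s}v_s^*$, in position $(i_s,s)$. As $T$ preserves $s$, the word $w$ is good for $\alpha$ if and only if each $z_s$ is good for $T$.

Let $z$ be supported in position $(i,s)$, and put $p=p(i)$. For $0\le r<p$, the vector $T^{pk+r}z$ is $\alphat^r(T_i^kz)$, in position $(\sigma^r(i),s)$. These $p$ positions are distinct, so $M_{pm}(T)z$ has the coordinates
\[
\frac1p\,\alphat^r\big(M_m(T_i)z\big),\qquad(0\le r<p).
\]
Also, $\|M_N(T)z-M_{p\lfloor N/p\rfloor}(T)z\|\to0$. Hence $z$ is good for $T$ if and only if it is good for $T_i$.

We conclude that $w$ is good for $\alpha$ if and only if each $z_s$ is good for $T_{i_s}$. This proves sufficiency. It also proves necessity, because every spanning element $uae_iv^*$ of $\fk_i$ is one of the $z_s$ for the reduced word $w=uav^*$.
\end{proof}

We next assume, as holds for the free shift, that $\alpha$ is trivial on $B$.

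\begin{thm}\label{thm:wm}
Let $\alpha$ be a free product automorphism with $\alpha|_B=\operatorname{id}$.
\begin{itemize}
\item[(i)] $\alpha$ has property~{\rm(W)} if and only if every return automorphism does.
\item[(ii)] $\alpha$ is $\phi$--weakly mixing if and only if every return automorphism $\alpha_i$ is $\phi_i$--weakly mixing.
\item[(iii)] Suppose $\sigma$ has no fixed point. Then $\alpha$ has fixed--point subalgebra $B$ and is uniquely ergodic relative to it if and only if every return automorphism has property~{\rm(W)}.
\end{itemize}
\end{thm}

\begin{proof}
The properties in (i) and (ii) pass to powers of $\alpha$, and hence to the $\alpha_i$. This is clear for~\eqref{eq:swm}, and for (W) it follows from
\[
M_m(\mu\alpha^p)=\sum_{\zeta^p=\mu}M_{pm}(\zeta\alpha),\qquad(\mu\in\TT).
\]

For the converses, note that in either case all $\alpha_i$ have (W). We claim that every reduced word $w=a_1\cdots a_n$, other than the empty word or a single letter with periodic index, satisfies
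\begin{equation}\label{eq:weights}
\sup_{|c_k|\le1}\bigg\|\frac1N\sum_{k<N}c_k\alpha^k(w)\bigg\|\to0.
\end{equation}
By~\eqref{eq:l2}, we may assume that all indices of $w$ are periodic and $n\ge2$. Equations~\eqref{eq:psi} and~\eqref{eq:tele} give $S,S'\in\fl(E)$ with
\[
w=\psi(a_1)S+(\psi(a_n^*)S')^*.
\]
Let $p=p(i_1)$. By~\eqref{eq:psipsi}, the row $(\psi(\alpha^{pk}(a_1)))_{k<m}$ has norm at most $(m\delta_m(a_1))^{1/2}$, where $\delta_m$ refers to $\alpha_{i_1}$. Therefore, for $0\le r<p$ and $|c_k|\le1$,
\[
\bigg\|\frac1m\sum_{k<m}c_k\alphat^{pk+r}(\psi(a_1)S)\bigg\|\le\delta_m(a_1)^{1/2}\|S\|.
\]
This tends to zero by Proposition~\ref{prop:W}. Summing over $r$, and treating $\psi(a_n^*)S'$ in the same way, proves~\eqref{eq:weights}. Taking $c_k=\zeta^k$, or choosing $c_k$ so that $c_k\omega(\alpha^k(w))=|\omega(\alpha^k(w))|$, gives the conclusions of (i) and (ii) for these words.

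It remains to consider $a\in A_i^\circ$ with $i$ of period $p$. For (i), use
\[
M_{pm}(\zeta\alpha)a=M_p(\zeta\alpha)M_m(\zeta^p\alpha_i)a.
\]
For (ii), apply the hypothesis on $\alpha_i$ to the functionals $\omega\circ\alpha^r$, $0\le r<p$.

In (iii), the stated property of $\alpha$ is equivalent to $M_N(\alpha)a\to0$ for all $a\in\ker\phi$. So sufficiency follows from (i). Conversely, assume this property and let $i$ be periodic. By restriction, or by Theorem~\ref{thm:main}(ii) applied to $ae_i$, we can test each $a\in A_i^\circ$: since $T_i^k(ae_i)=\alpha_i^k(a)e_i$, that theorem gives $M_N(\alpha_i)a\to0$. Because $\sigma(i)\ne i$, the operator $z=ae_i\alpha(a)^*$ also belongs to $\fk_i$. Put $a_k=\alpha_i^k(a)$. For $\xi\in E_i^\circ$, the vector $U(a_k^*\xi)$ lies in $B\oplus E_{\sigma(i)}^\circ$, and its component in $B$ is $\langle\hat a_k,\xi\rangle$. Hence
\[
(T_i^kz)\,U\xi=a_ke_iU(a_k^*\xi)=\theta_{\hat a_k,\hat a_k}\xi.
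\]
Thus $\delta_N(a)\le\|M_N(T_i)z\|$, which tends to zero by Theorem~\ref{thm:main}(ii). Proposition~\ref{prop:W} shows that $\alpha_i$ has (W).
\end{proof}

Finally, let $B=\CC$. For a periodic index $i$, put
\begin{equation}
\Gamma_i=\{\mu\bar\nu\mid\mu\text{ and }\nu\text{ are eigenvalues of }U^{p(i)}\text{ on }X_i\}.
\end{equation}
This set contains $1$ and is determined by the action of $U$ on the Hilbert spaces $E_j^\circ$.

\begin{thm}\label{thm:scalar}
Let $B=\CC$ and let $\alpha$ be a free product automorphism.
\begin{itemize}
\item[(i)] $\alpha$ is uniquely ergodic relative to its fixed--point subalgebra if and only if $\zeta\alpha_i$ is mean ergodic for all periodic $i$ and all $\zeta\in\Gamma_i$.
\item[(ii)] $\alpha$ is uniquely ergodic if and only if $M_N(\zeta\alpha_i)a\to0$ for all periodic $i$, all $\zeta\in\Gamma_i$ and all $a\in A_i^\circ$.
\end{itemize}
\end{thm}

\begin{proof}
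Here $[x,a,y]=\theta_{x,y}\otimes a$. Let $V$ be the restriction of $U^{p(i)}$ to $X_i$. In applying Theorem~\ref{thm:main}, it is enough to test $T_i$ on the elements $\theta_{x,y}\otimes a$ in which each of $x$ and $y$ either is an eigenvector of $V$ or has continuous spectral measure.

Suppose $x$ has continuous spectral measure. Factoring the sum as a row times a column, and then passing to the Hilbert--Schmidt norm, gives
\begin{align*}
\|M_N(T_i)(\theta_{x,y}\otimes a)\|&\le\bigg\|\frac1N\sum_{k<N}\theta_{V^kx,V^kx}\bigg\|^{1/2}\|y\|\,\|a\|\\
&\le\bigg(\frac1{N^2}\sum_{k,l<N}|\langle V^kx,V^lx\rangle|^2\bigg)^{1/4}\|y\|\,\|a\|.
\end{align*}
This tends to zero by Wiener's lemma. Taking adjoints handles the case where $y$ has continuous spectral measure. If $Vx=\mu x$ and $Vy=\nu y$, then~\eqref{eq:Ti} gives
\[
M_N(T_i)(\theta_{x,y}\otimes a)=\theta_{x,y}\otimes M_N(\mu\bar\nu\alpha_i)a.
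\]
Since $M_N(\zeta\alpha_i)1$ always converges, both assertions follow.
\end{proof}

\begin{cor}\label{cor:ue}
Let $B=\CC$ and let $\alpha$ be a free product automorphism.
\begin{itemize}
\item[(i)] $\alpha$ is uniquely ergodic if and only if all return automorphisms are uniquely ergodic and there is at most one periodic index $i$ for which $\alpha_i$ is not weakly mixing.
\item[(ii)] Suppose all return automorphisms are uniquely ergodic and there are at least two such indices. Then $\alpha$ is uniquely ergodic relative to its fixed--point subalgebra if and only if, for every periodic $i$, all eigenvectors of $U^{p(i)}$ in $E_i$ are continuous.
\end{itemize}
\end{cor}

\begin{proof}
Since $1\in\Gamma_i$, unique ergodicity of $\alpha$ implies that of every $\alpha_i$. So we assume throughout that the $\alpha_i$ are uniquely ergodic. Call a periodic index $j$ \emph{exceptional} if $\alpha_j$ is not weakly mixing. Fix a periodic index $i$ and put $p=p(i)$.

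\smallskip\noindent{\em Case I: no index other than $i$ is exceptional.}
On each summand of $X_i$ other than $\CC$, a power of $U^p$ acts as a tensor product of unitaries whose last factor has continuous spectrum. Such a tensor product has no eigenvectors. Hence $\Gamma_i=\{1\}$.

\smallskip\noindent{\em Case II: some $j\ne i$ is exceptional.}
Take an eigenvector $y_0\in E_j^\circ$ of $U^{p(j)}$. The vectors $U^{pk}y_0$ span a finite--dimensional $U^p$--invariant subspace of $X_i\cap\bigoplus_{l\ne i}E_l^\circ$, which contains an eigenvector $y$ of $U^p$. If $x\in E_i^\circ$ is an eigenvector of $U^p$ with eigenvalue $\mu$, then $y$ and $x\otimes y$ are both eigenvectors in $X_i$. Comparing their eigenvalues gives $\bar\mu\in\Gamma_i$.

\smallskip
Suppose at most one index is exceptional. The condition in Theorem~\ref{thm:scalar}(ii) holds at that index by Case~I, and at the other periodic indices by Lemma~\ref{lem:WW}(i). So $\alpha$ is uniquely ergodic.

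Suppose two indices are exceptional, so that Case~II applies to every periodic $i$. At an exceptional index, Lemma~\ref{lem:WW}(i) shows that the condition in Theorem~\ref{thm:scalar}(ii) fails. This completes (i). Moreover, each $\Gamma_i$ contains every $\zeta$ for which $1-\zeta U^{p(i)}$ has nonzero kernel in $E_i$. Now (ii) follows from Theorem~\ref{thm:scalar}(i) and Lemma~\ref{lem:WW}(ii).
\end{proof}

\begin{rk}
Both outcomes in Corollary~\ref{cor:ue}(ii) occur. Irrational rotations have only continuous eigenfunctions, so any free product of them is uniquely ergodic relative to its fixed--point subalgebra. On the other hand, by Lehrer's theorem~\cite{Le}, an irrational rotation is measurably isomorphic to a minimal, uniquely ergodic, topologically mixing homeomorphism. The latter has no nonconstant continuous eigenfunctions, so its free product with itself is not uniquely ergodic relative to its fixed--point subalgebra.

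Corollary~\ref{cor:ue}(i) also shows that the hypothesis on $\sigma$ in Theorem~\ref{thm:wm}(iii) cannot be dropped: the free product of a free shift and one irrational rotation is uniquely ergodic, although the rotation does not have property~(W).
\end{rk}

\end{document}
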